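# Plateaus, waves and self-organised criticality for the front of a fast epidemic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the macroscopic behaviour of the epidemic particle system of Fausti and Søjmark, with Brownian shielding levels, when the population is large, the infectious period is short and background infections are rare. The system tunes itself to criticality: in the limit, the effective reproduction number is at most one, and the front can only move when it equals one. The result is an irreversible free boundary problem of Stefan type, and the sign of its latent heat separates two kinds of epidemic. If it is positive, the limit is unique, has finitely many jumps, and alternates finitely often between lulls and plateaus, with reproduction number exactly one on each plateau. If it is negative then, barring exact tangencies, the epidemic is a finite sequence of instantaneous waves. We also obtain an explicit threshold for a macroscopic outbreak.

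## 1 Introduction

This paper shows that an epidemic can hold its own reproduction number at one for extended periods, without any intervention or behavioural response. We work with the particle system of Fausti and Søjmark [FS22], in which diffusing individuals are infected through collisions with an advancing front.

Long plateaus with reproduction number close to one were a conspicuous feature of COVID-19. It has been argued in [BDHO21, BDWO23, T+21] that they are caused by slow random changes in individual risk, which keep supplying a fast disease with newly exposed individuals. We prove that this mechanism operates in the particle system, identify the resulting law of motion for the front, and find the point at which plateaus give way to waves.

### 1.1 The epidemic model

We take the system of [FS22] with zero drift, unit diffusion coefficient, initial front at the origin and duration of infectiousness $\varepsilon=\varepsilon_n$. Until its infection time $\tau^i$, the level of shielding of individual $i\le n$ is a Brownian motion reflected off the front,
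$$X^i_t=X^i_0+B^i_t+\tfrac12\ell^i_t\ \ge\ A^n_t,\qquad \ell^i_t=\lim_{y\downarrow0}\frac1y\int_0^t\mathbf 1_{\{X^i_s-A^n_s<y\}}\,ds .$$
Let $I^n_t=\frac1n\sum_i\mathbf 1_{\{\tau^i\le t\}}$, and put $\varrho_\varepsilon(t)=\varepsilon^{-1}\varrho(t/\varepsilon)$ for a probability density $\varrho$ on $[0,1]$. The front and the index of contagiousness are
$$A^n_t=\alpha\int\varrho_\varepsilon(t-s)I^n_s\,ds,\qquad C^n_t=\int\varrho_\varepsilon(t-s)\,(I^n_s-I^n_{s-\varepsilon})\,ds .$$
Individual $i$ is infected at rate $\gamma_n(C^n_t)\,d\ell^i_t$, where
$$\gamma_n(C)=\eta_n+\frac{g(C)}{\varepsilon_n},\qquad g(0)=0,\quad g'(0)=\beta .$$
The system is constructed in [FS22, Theorem 2.3 and Appendix A]. The factor $1/\varepsilon$ keeps the number of secondary cases of order one. The small background rate $\eta=\eta_n$ accounts for imported cases and starts the epidemic. The rate $\gamma_0+k_1\tanh(k_2C)$ simulated in [FS22] is of this form.

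Let $\varphi_\varepsilon(y)$ be the expected local time at $0$ during $[0,\varepsilon]$ of a reflected Brownian motion started from $y$. The *effective reproduction number* is
$$R^n_t=\bigl(\gamma_n(1/n)-\gamma_n(0)\bigr)\sum_{i:\,t<\tau^i}\varphi_\varepsilon(X^i_t-A^n_t).$$
This is the quantity defined in [FS22, Section 1.2], with the front held fixed and background cases subtracted.

### 1.2 Connections to the SIR model and the Stefan problem

In the SIR model the reproduction number is strictly decreasing, so it equals one at a single instant at most. Here $R^n_t\approx\beta v(t,A_t)$, where $v$ is the density of susceptibles, and diffusion can replenish this density. Two levels of density matter. Transmission sustains itself when the density at the front exceeds $1/\beta$. The front sustains itself when it moves through a density above $1/\alpha$, since it then meets more individuals than it needs in order to advance. We set
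$$\lambda=\frac1\alpha-\frac1\beta .$$

Suppose that the reproduction number is one and that the limit is smooth. Conservation of mass then gives
$$\partial_tv=\tfrac12\partial_{xx}v,\qquad v(t,A_t)=1/\beta,\qquad \lambda A'_t=\tfrac12\partial_xv(t,A_t).$$
This is a supercooled Stefan problem with latent heat $\lambda$, in which the epidemic threshold $1/\beta$ plays the part of the freezing point. The computation is only motivation, since the true limit can also rest and jump.

The main obstacle to a proof is that the infection rate depends on recent incidence. The system has no evident monotonicity, and it can overshoot the threshold in bursts that we cannot bound. We get around this by finding *calm* intervals, much longer than one generation of infection, on which $R^n$ is almost constant. If the constant exceeds one, the number of cases grows beyond the size of the population. If it is below one, the calm persists for a macroscopic time.

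### 1.3 Related literature

The closest work is [FS26], which proves the mean-field limit at a fixed duration of infectiousness, for general coefficients. That limit has a nonlocal Robin condition. It does not impose any constraint on the reproduction number, and we do not use it. We know of no earlier proof that the reproduction number locks at one in an individual-based model of this kind.

Singular limits leading to the supercooled Stefan problem are known for vanishing delay [H+23] and for diverging elastic killing [BS20, HM22]. In those works the limiting density vanishes at the front. Here the boundary value, and with it the change of sign of the latent heat, are produced by the dynamics. Our jumps obey the physical jump condition of [DIRT15]. Counting changes of monotonicity is central to the theory of physical solutions in [DNS22, M25], and we use the same idea. In integrated form, our plateau equation is the flame propagation problem of [CV95], and our uniqueness proof adapts the use of inf-convolutions for that problem in [K03].

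The conditioning in Section 3 is in the spirit of Sellke's construction [S83] and of Sly's treatment of multi-particle aggregation [S16]. Lemma 4.1 is a quantitative form of the integral test in [U80], proved by a correlation argument like that of [DSW18].

### 1.4 Overview of the rest of the paper

Section 2 states the results. Section 3 conditions on the infection times, and Section 4 gives boundary estimates for a rough front. Section 5 identifies the limit points of the particle system, and Section 6 solves the limit problem. Two technical lemmas are deferred to Appendix A.

## 2 The limit and its properties

### 2.1 Assumptions and main results

**Assumption 2.1 (Structural conditions).** We have $\alpha>0$, and:

- $\varrho$ is a bounded, right-continuous probability density on $[0,1]$;
- $g:[0,1]\to[0,\infty)$ is continuous, with $g(0)=0$ and $g'(0)=\beta\in(0,\infty)$;
- the $X^i_0$ are i.i.d. with a bounded density $f$ on $(0,\infty)$, which has a limit $f(0+)$, has finitely many discontinuities, and takes the values $1/\alpha$ and $1/\beta$ at finitely many points.

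We write $N_\alpha$ and $N_\beta$ for the numbers of connected components of $\{f>1/\alpha\}$ and $\{f>1/\beta\}$.

**Assumption 2.2 (Scaling).** The parameters $\varepsilon=\varepsilon_n$ and $\eta=\eta_n$ are positive and, as $n\to\infty$,
$$\varepsilon\to0,\qquad \eta\to0,\qquad \sqrt\varepsilon\,\log(1/\eta)\to0,\qquad n\eta\sqrt\varepsilon/\log n\to\infty .$$

For example, $\varepsilon=n^{-a}$ and $\eta=n^{-b}$ are allowed whenever $a,b>0$ and $a+2b<2$. Both assumptions are in force throughout.

Let $A:[0,\infty)\to[0,\alpha]$ be non-decreasing and right-continuous, with $A_t=0$ for $t<0$. Given $x>A_t$, run a Brownian motion $W$ backwards in time from $(t,x)$, and put
$$\sigma=\inf\{r\ge0:\ x+W_r\le A_{t-r}\}.$$
With $m_0(x)=\int_0^xf$, define
$$m(t,x)=\mathbb E\bigl[A_{t-\sigma}/\alpha;\ \sigma\le t\bigr]+\mathbb E\bigl[m_0(x+W_t);\ \sigma>t\bigr].\tag{2.1}$$
We set $m(t,A_t)=A_t/\alpha$ and $m(0-,\cdot)=m_0$. Thus $m$ solves the heat equation above the front. It represents the proportion of individuals who are infected or have shielding at most $x$, and $v=\partial_xm$ is the density of susceptibles. We also need
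$$F(t,x)=\frac x\alpha-m(t,x),\qquad \Delta_t=\inf\{x>A_{t-}:\ F(t-,x)>0\}.$$
The point $\Delta_t$ is where an instantaneous cascade would run out of individuals.

Call $t\geq 0$ *regular* if $\sup_{s<t}(A_{t-}-A_s)/(t-s)<\infty$. Almost every time is regular, and so are $t=0$ and the right endpoint of any interval on which $A$ is constant. For regular $t$, put
$$R_t=\beta\lim_{y\downarrow0}\frac{m(t-,A_{t-}+y)-A_{t-}/\alpha}{y}.\tag{2.2}$$
In particular $R_0=\beta f(0+)$. Lemma 4.3 shows that the limit exists under (C1) below.

**Definition 2.3.** We call $A$ a *critical front* if:

- **(C1)** $m(t,\cdot)$ is non-decreasing on $[A_t,\infty)$ for every $t$;
- **(C2)** $R_t\le1$ at every regular $t>0$;
- **(C3)** if $t\ge0$ is regular and $R_t<1$, then $A$ is constant in a neighbourhood of $t$;
- **(C4)** $A_t\le\Delta_t$ for every $t\ge0$.

**Theorem 2.4 (Self-organised criticality).** *Critical fronts exist, and for every $T$ the distance in $L^1(0,T)$ from $A^n$ to the set of critical fronts tends to zero in probability. If there is only one critical front $A$, then the following limits hold in probability:*

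1. *$A^n_t\to A_t$ and $I^n_t\to A_t/\alpha$ at every continuity time $t$ of $A$;*
2. *$\frac1n\#\{i:t<\tau^i,\ X^i_t>x\}\to1-m(t,x)$ for all $t>0$ and $x>A_t$;*
3. *$\int_0^T\min(1,|R^n_t-R_t|)\,\mathbf 1_{\{A_t<\alpha\}}\,dt\to0$ for every $T$.*

The proof is in Section 5. The limit depends on neither $\varrho$ nor $\eta$, and on $g$ only through $\beta$. The next two theorems, proved in Section 6, give uniqueness and describe the limit.

**Theorem 2.5 (Plateaus).** *If $\beta>\alpha$, there is exactly one critical front. It has the following properties.*

1. *$A_t=\Delta_t$ for all $t$, and $A$ has at most $N_\alpha$ jumps.*
2. *The time axis splits into finitely many intervals $[t_j,t_{j+1})$, which alternate between lulls and plateaus. On a lull, $A$ is constant. On a plateau, $A$ is strictly increasing and $R_t=1$ for almost every $t$.*
3. *There are at most $N_\beta$ plateaus, and the last interval is a lull.*
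4. *A time $t$ belongs to a plateau if and only if $v(t,\cdot)>1/\beta$ almost everywhere in a right-neighbourhood of $A_t$.*

Since $A<\alpha$ on a plateau, Theorem 2.4 shows that $R^n\to1$ in measure there.

Now let $\beta<\alpha$ and $\beta f(0+)\neq1$. Define $A^*$ by the following rule: the front stays where it is until the first time $t$ at which $R_t\ge1$, then it jumps to $\Delta_t$, and the rule is applied again. Call $A^*$ *non-degenerate* if, at each jump time $t$:

- $F(t-,\cdot)<0$ on $(A^*_{t-},A^*_t)$;
- if $t>0$, then without the jump $R$ would exceed one on some interval $(t,t+\delta)$.

These conditions exclude only exact tangencies.

**Theorem 2.6 (Waves).** *Let $\beta<\alpha$ and $\beta f(0+)\ne1$. Then $A^*$ is a step function with at most $N_\alpha$ jumps. If it is non-degenerate, it is the only critical front.*

The last result holds for all $\alpha$ and $\beta$. Put
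$$R_*=\beta\,\sup_{t>0}\int_0^\infty f(y)\sqrt{\tfrac{2}{\pi t}}\;e^{-y^2/2t}\,dy .$$

**Corollary 2.7 (Epidemic threshold).** *If $R_*<1$, then $I^n_T\to0$ in probability for every $T$. If $R_*>1$, there are $T,c>0$ with $\mathbb P(I^n_T>c)\to1$.*

We do not treat general drift and diffusion coefficients, or the case without background infections. For $\alpha=\beta$ and for degenerate waves, we identify the limit points but do not claim uniqueness.

### 2.2 Illustration of the results

Take $f(x)=e^{-x}$, so that $R_*=\beta$ and $N_\alpha,N_\beta\le1$. Let $z$ be the largest root of the classical final size equation $z=1-e^{-\alpha z}$. Then $\Delta_0=\alpha z$, and $z>0$ exactly when $\alpha>1$. The results above give the following limits.

| Parameters | Limiting epidemic |
|---|---|
| $\beta<1$ | No outbreak |
| $1<\beta<\alpha$ | One wave infects the proportion $z$, and nothing follows |
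| $\alpha\le1<\beta$ | No wave, and one plateau of finite length |
| $1<\alpha<\beta$ | A wave of size $z$, followed by one plateau if and only if $\beta(1-z)>1$ |

## 3 Conditioning on the infection times

We begin with one particle in a deterministic environment. Let $A$ be bounded, non-decreasing and Lipschitz with $A_0=0$, and let $t\mapsto\gamma_t$ be continuous, positive and bounded. Let $X$ start from $f$, reflect off $A$, and be killed at time $\tau$ at rate $\gamma_t\,d\ell_t$. Put
$$K_t=\mathbb P(\tau\le t),\qquad m(t,x)=K_t+\mathbb P(\tau>t,\ X_t\le x).$$

**Lemma 3.1.** *For $s<t$ and $x>A_t$,*
$$m(t,x)=\mathbb E[K_{t-\sigma};\ \sigma\le t-s]+\mathbb E[m(s,x+W_{t-s});\ \sigma>t-s].\tag{3.1}$$
*Moreover $dK_t=\gamma_tu(t)\,dt$, where for almost every $t$ the number $u(t)$ lies between the lower and upper limits of $(m(t,A_t+y)-K_t)/y$ as $y\downarrow0$.*

*Proof.* The process $X-A$ is a reflected Brownian motion with bounded drift, so $X_t$ has no atoms by Girsanov's theorem. Hence $K$ and $m$ are continuous, and $m(t,A_t)=K_t$.

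Let $\phi$ be smooth with compact support in $\{t>0,\ x>A_t\}$. Then $\Phi(t,x)=\int_{A_t}^x\phi(t,y)\,dy$ vanishes near the front. Itô's formula for $\Phi(t,X_t)\mathbf 1_{\{t<\tau\}}$ has no boundary term, and gives $\iint(\partial_t\phi+\frac12\partial_{xx}\phi)(1-m)=0$. So $m$ solves the heat equation above the front, and (3.1) follows by optional stopping.

Next, $dK_t=\gamma_t\,\mathbb E[\mathbf 1_{\{t<\tau\}}d\ell_t]$. The occupation integrals defining $\ell$ converge almost surely and are bounded in $L^2$. Thus $\mathbb E[\mathbf 1_{\{t<\tau\}}d\ell_t]$ is the vague limit of $y^{-1}(m(t,A_t+y)-K_t)\,dt$. By (3.1) and Lemma 4.1 below, these densities are $O(t^{-1/2})$ on bounded time intervals, uniformly in $y$. Fatou's lemma, applied in both directions, completes the proof. ∎

Let $K^n,m^n,u^n$ be these functions for the realised environment $(A^n,\gamma_n(C^n))$. They are determined up to time $t$ by $\mathcal H_t=\sigma(I^n_s:s\le t)$.

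**Lemma 3.2.** *Given $\mathcal H_t$, the positions of the susceptibles are i.i.d. with law $m^n(t,dx)/(1-K^n_t)$. Furthermore $I^n_t=G_n(K^n_t)$ for all $t$, where $G_n$ is distributed as the empirical distribution function of $n$ independent uniform variables on $(0,1)$.*

*Proof.* Let $T_k$ be the $k$-th infection time, with $T_0=0$. Suppose that, given the infection history up to $T_k$, the survivors have the stated law at time $T_k$. By the construction in [FS22, Appendix A], until $T_{k+1}$ they move independently, with fresh exponential clocks, in the environment obtained by assuming no further infections.

In that environment each survivor lives beyond time $t$ with probability $(1-K_t)/(1-K_{T_k})$. Here $K$ is continuous, and it increases strictly to $1$ because $\eta>0$ and the front is bounded. Given that the first death occurs at $t$, or that none has occurred by $t$, the remaining particles are therefore i.i.d. and conditioned to survive until $t$. This proves the first claim by induction.

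It also shows that $K^n_{T_{k+1}}$ is conditionally distributed as the minimum of $n-k$ uniform variables on $(K^n_{T_k},1)$. So the $K^n_{T_k}$ are uniform order statistics. ∎

Write $I^n(a,b]=I^n_b-I^n_a$, and put $\delta_n=(\log n/(n\eta\sqrt\varepsilon))^{1/2}\to0$. Apply Bernstein's inequality to $G_n$, with a union bound over intervals having endpoints in $\mathbb Z/n$. This gives events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$ on which, for all $0\le a<b$,
$$\bigl|I^n(a,b]-(K^n_b-K^n_a)\bigr|\le\delta_n(K^n_b-K^n_a)+\theta_n,\qquad \theta_n=\frac{c\log n}{n\delta_n}=o(\eta\sqrt\varepsilon).\tag{3.2}$$

We also record some properties of the kernels. With $\Pi(u)=\int_0^u\varrho$ and $k(u)=\Pi(u)-\Pi(u-1)$,
$$A^n_t=\alpha\int\Pi\bigl(\tfrac{t-r}{\varepsilon}\bigr)\,dI^n_r,\qquad C^n_t=\int k\bigl(\tfrac{t-r}\varepsilon\bigr)\,dI^n_r .$$
The function $k$ is a probability density on $[0,2]$, bounded by one. Hence
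$$\alpha I^n_{t-\varepsilon}\le A^n_t\le\alpha I^n_t,\qquad (A^n)'_t\le\frac c\varepsilon I^n(t-\varepsilon,t]\ \text{ a.e.},\qquad C^n_t\le I^n(t-2\varepsilon,t],\tag{3.3}$$
$$I^n(a,b-2\varepsilon]\le\frac1\varepsilon\int_a^bC^n_r\,dr\le I^n(a-2\varepsilon,b].\tag{3.4}$$

## 4 Boundary estimates for a rough front

Fix $s<t$, put $h=t-s$, and let $A$ and $K$ be continuous and non-decreasing on $[s,t]$. Define
$$\kappa_A=\int_s^t\frac{dA_r}{\sqrt{t-r}},\qquad \kappa_K=\int_s^t\frac{dK_r}{\sqrt{t-r}} .$$
The estimates below involve these integrals at the single time $t$ only. This is what allows us to tolerate earlier bursts.

**Lemma 4.1.** *For the backward path from $(t,A_t+y)$ and $0<r\le h$,*
$$\mathbb P(\sigma>r)\le\sqrt{2\pi}\;y\,r^{-1/2}\exp(\sqrt{2\pi}\,\kappa_A).$$

*Proof.* Let $a(r)=A_t-A_{t-r}$ and $Z_r=y+W_r+a(r)$, so that $\sigma$ is the first zero of $Z$. Optional stopping gives
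$$\mathbb E[Z_r;\sigma>r]=y+\mathbb E[a(\sigma\wedge r)]=y+\int_0^r\mathbb P(\sigma>r')\,da(r').\tag{4.1}$$
Both $Z_r^+$ and $\mathbf 1_{\{\sigma>r\}}$ are increasing functions of the increments of $W$. By Harris's inequality, the left side is at least $\mathbb P(\sigma>r)\sqrt{r/2\pi}$. Now apply Gronwall's inequality to $\sqrt r\,\mathbb P(\sigma>r)$, with the measure $r^{-1/2}da(r)$. ∎

For $p\ge0$, we measure how far the profile at time $s$ is from a line of slope $p$ by
$$e_p(s,h)=\sup_{z>0}\frac{|m(s,A_s+z)-K_s-pz|}{\sqrt h+z^2/\sqrt h}.$$

**Lemma 4.2.** *Suppose that (3.1) holds and $\kappa_A\le1$. With $e=e_p(s,h)$ and a universal constant $c$, for all $y>0$,*
$$-cy(\kappa_K+e)-\frac{2ey^2}{\sqrt h}\ \le\ m(t,A_t+y)-K_t-py\ \le\ cy(p\kappa_A+e)+\frac{2ey^2}{\sqrt h}.$$

*Proof.* Let $b(r)=K_t-K_{t-r}$. By (3.1) and (4.1), the middle expression equals
$$p\,\mathbb E[a(\sigma\wedge h)]-\mathbb E[b(\sigma\wedge h)]+\mathbb E\bigl[m(s,A_s+Z_h)-K_s-pZ_h;\ \sigma>h\bigr].$$
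By Lemma 4.1, the first two expectations lie in $[0,cy\kappa_A]$ and $[0,cy\kappa_K]$.

For the third, note that $a(h)\le\sqrt h$ and
$$\mathbb E[(y+W_h)^2;\sigma>h]\le y^2+\mathbb E[\sigma\wedge h]\le y^2+cy\sqrt h .$$
Hence $\mathbb E[\sqrt h+Z_h^2/\sqrt h;\ \sigma>h]\le cy+2y^2/\sqrt h$, and the claim follows. ∎

We now return to a general front $A$, with $m$ given by (2.1) and $K=A/\alpha$.

**Lemma 4.3.** *Suppose (C1) holds and $t>0$ is regular. Then the limit (2.2) exists, and $p=R_t/\beta$ satisfies $e_p(t-h,h)\to0$ as $h\downarrow0$.*

*Proof.* Let $a=A_{t-}$, and choose $L$ with $A_r\ge a-L(t-r)$ for $r<t$. Let $t/2\le r<t$ and $x> A_r$. By (C1) and (2.1),
$$A_r/\alpha\le m(r,x)\le a/\alpha+\mathbb P(\sigma>r).$$
The backward path meets the front no later than it meets the line $r\mapsto a-L(t-r)$. Lemma 4.1, applied to this line, gives
$$|m(r,x)-a/\alpha|\le c\,(|x-a|+t-r).\tag{4.2}$$
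In particular, $\psi(r)=m(r,a)-a/\alpha$ satisfies $|\psi(r)|\le c(t-r)$. Stopping the backward path at level $a$, we get for $y>0$
$$m(r,a+y)-\frac a\alpha=\Psi(r,y)+\int_{t/2}^r\psi(r')\,\frac{y\,e^{-y^2/2(r-r')}}{\sqrt{2\pi(r-r')^3}}\,dr'.$$
Here $\Psi$ is the contribution of the data at time $t/2$. It is smooth for $r>t/2$ and odd in $y$.

Fix $M$, and let $t-h\le r<t$ and $y\le M\sqrt h$. The times $r'>t-h^{3/4}$ contribute at most $ch^{3/4}$ to the integral. For the other times, $t-r'\le2(r-r')$ when $h$ is small, so dominated convergence applies. Uniformly in $r$ and $y$, we obtain
$$m(r,a+y)=\frac a\alpha+py+o(\sqrt h),\qquad p=\partial_y\Psi(t,0)+\int_{t/2}^t\frac{\psi(r')\,dr'}{\sqrt{2\pi(t-r')^3}} .$$
Letting $r\uparrow t$ with $h=y^2$ proves (2.2).

Finally, take $r=t-h$ and recall that $a-A_{t-h}=O(h)$. The expansion and (4.2) show that the ratio defining $e_p(t-h,h)$ is $o(1)$ for $z\le M\sqrt h$, and at most $c/M$ for $z>M\sqrt h$. Since $M$ was arbitrary, the proof is complete. ∎

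## 5 Limit points of the particle system

Fix one outcome in each $\Omega_n$, along any subsequence. Up to Section 5.4 the argument is deterministic. By Helly's theorem, (3.2) and (3.3), there is a further subsequence and a non-decreasing, right-continuous $A$ such that
$$A^n_t\to A_t,\qquad I^n_t\to A_t/\alpha,\qquad K^n_t\to A_t/\alpha$$
at every continuity time of $A$. Define $m$ by (2.1), and put
$$\bar u^n(t)=\frac1\varepsilon\int\varphi_\varepsilon(x-A^n_t)\,m^n(t,dx).$$

**Proposition 5.1.** *$A$ is a critical front. Moreover, $m^n(t,x)\to m(t,x)$ for $t>0$ and $x>A_t$, and $\beta\bar u^n\to R$ in measure on bounded time intervals.*

### 5.1 The profile and the jumps

The convergence of $m^n$ follows from (3.1) with $s=0$ and Lemma A.1. It gives (C1) at continuity times, and hence at all times by right-continuity.

To prove (C4), let $A_{t-}<x<A_t$ and $x'>x$. Let $t_n$ be the first time at which $A^n$ reaches $x$, so that $t_n\to t$. Take $s<t$, or $s=0$ if $t=0$. By (3.1), $m^n(t_n,x')$ differs from $\mathbb E[m^n(s,x'+W_{t_n-s})]$ by at most the probability that $W$ hits $x-x'$ before time $t_n-s$. Letting $n\to\infty$ and then $s\uparrow t$ shows that $m^n(t_n,x')\to m(t-,x')$. On the other hand,
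$$x/\alpha\le I^n_{t_n}\le K^n_{t_n}+o(1)\le m^n(t_n,x')+o(1).$$
Letting $x'\downarrow x$ gives $F(t-,x)\le0$, which is (C4).

### 5.2 Calm intervals

Fix a regular time $t_0>0$ and put $p=R_{t_0}/\beta$. Let $h>0$ be small and such that $s_0=t_0-h$ is a continuity time of $A$. Define
$$H(t)=\int_{(s_0-2\varepsilon,\,t]}\frac{dI^n_r}{\sqrt{t-r+\varepsilon}},\qquad J=[t_0-h/2,\ t_0-h/4],\qquad e(h)=e_p(s_0,h)+h .$$
By Lemma 4.3, $e(h)\to0$ as $h\downarrow 0$. Constants may now depend on $t_0$, but not on $h$ or $n$. By (3.3),
$$C^n_t\le\sqrt{3\varepsilon}\,H(t)\qquad(t\ge s_0).\tag{5.1}$$

We twice use the following consequence of Fubini's theorem. If $\mu(r,t]\le\nu(r,t]+\theta$ for all $r\in[s,t]$, and $\psi\geq0$ is non-decreasing, then
$$\int_{(s,t]}\psi\,d\mu\le\int_{(s,t]}\psi\,d\nu+\theta\,\psi(t).\tag{5.2}$$

**Lemma 5.2.** *There is a constant $c$ such that, for small $h$ and all sufficiently large $n$:*

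1. *for almost every $t\in[t_0-h/2,t_0+h]$ with $H(t)\le1/c$,*
$$|u^n(t)-p|+|\bar u^n(t)-p|\le c\,(H(t)+e(h));$$
2. *$\int_JH\le ch^{3/2}$, and $J$ contains an interval $[s,s+\omega]$, of length $\omega=\sqrt{h\varepsilon}$, on which $H\le c\sqrt h$.*

*Proof.* (1) The functions $m^n(s_0,\cdot)$ are monotone, bounded by one, and converge to $m(s_0,\cdot)$ above the front. So, for large $n$, the quantity $e_p(s_0,h')$ computed from $m^n$ is at most $3e(h)$ for all $h'\in[h/4,2h]$.

We apply Lemma 4.2 to $m^n$ between times $s_0$ and $t$. By (3.3) and Fubini's theorem, $\kappa_A\le cH(t)$. To bound $\kappa_K$, first let $r\in[t-\varepsilon,t]$. Then $H(r)\le\sqrt2H(t)$. The upper bound in Lemma 4.2 does not involve $\kappa_K$, and it gives $u^n(r)\le c$ for almost every such $r$. Since $g(C)\le cC$, (5.1) yields
$$\int_{t-\varepsilon}^t\frac{dK^n_r}{\sqrt{t-r}}\le c\sqrt\varepsilon\,\Bigl(\eta+\frac{H(t)}{\sqrt\varepsilon}\Bigr).$$
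For the earlier times, (3.2) and (5.2) give
$$\int_{s_0}^{t-\varepsilon}\frac{dK^n_r}{\sqrt{t-r}}\le\sqrt2\int_{s_0}^t\frac{dK^n_r}{\sqrt{t-r+\varepsilon}}\le c\Bigl(H(t)+\frac{\theta_n}{\sqrt\varepsilon}\Bigr).$$
Thus $\kappa_K\le cH(t)+o(1)$, and Lemma 4.2 gives the estimate for $u^n$.

For $\bar u^n$, note that $-\varphi_\varepsilon'(y)=2\,\mathbb P(|W_\varepsilon|>y)$, so
$$\bar u^n(t)=\frac2\varepsilon\int_0^\infty\mathbb P(|W_\varepsilon|>y)\,\bigl(m^n(t,A^n_t+y)-K^n_t\bigr)\,dy .$$
The weight $\frac2\varepsilon\mathbb P(|W_\varepsilon|>y)$ integrates $y$ to $1$ and $y^2$ to $O(\sqrt\varepsilon)$. So Lemma 4.2 applies again.

(2) Since $t_0$ is regular, $I^n(s_0-2\varepsilon,t_0-h/4]\le ch$ for large $n$. Fubini's theorem gives $\int_JH\le ch^{3/2}$. Next,
$$\sup_{[s,s+\omega]}H\le H(s)+\varepsilon^{-1/2}I^n(s,s+\omega].$$
Integrate over those $s$ with $[s,s+\omega]\subset J$. The last term contributes at most $\varepsilon^{-1/2}\omega\cdot ch=ch^{3/2}$. These $s$ fill an interval of length at least $h/5$, so one of them has the required property. ∎

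**Remark 5.3.** The estimate for $u^n$ in (1) also holds at the initial time, by the same proof. There we take $t_0=s_0=0$, $p=f(0+)$, $t\in(0,h]$ and $e(h)=h+\sup_{h'\le h}e_p(0,h')$, which tends to zero as $h\downarrow0$.

### 5.3 Criticality

*Proof of (C2).* Suppose that $\beta p>1+4\delta$ for some $\delta\in(0,1/2)$. Fix $h$ small, and let $[s,s+\omega]$ be the calm interval from Lemma 5.2. On it, $\beta u^n\ge1+3\delta$ almost everywhere, and $C^n\to0$ uniformly by (5.1). Hence $g(C^n)u^n\ge(1+2\delta)C^n$ there, for large $n$.

Put $Y(t)=K^n_t-K^n_s$. For $t\in[s+\omega/2,s+\omega]$, Lemma 3.1, (3.4) and (3.2) give
$$Y(t)\ge\frac{\eta\omega}{2\beta}+(1+2\delta)I^n(s,t-2\varepsilon]\ge\frac{\eta\omega}{4\beta}+(1+\delta)\,Y(t-2\varepsilon),$$
where we used $\theta_n=o(\eta\omega)$. Iterating,
$$1\ge Y(s+\omega)\ge\frac{\eta\sqrt{h\varepsilon}}{4\beta}\,(1+\delta)^{\lfloor\sqrt{h/\varepsilon}/4\rfloor}.$$
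The right side tends to infinity, because $\log(1/\eta)=o(\varepsilon^{-1/2})$. This is a contradiction. ∎

*Proof of (C3).* Suppose that $\beta p<1-4\delta$ with $\delta>0$. By Lemma 5.2 and (5.1), there is $\vartheta>0$, independent of $h$, with the following property. For small $h$ and large $n$, at almost every $t\in[t_0-h/2,t_0+h]$ with $H(t)\le\vartheta$,
$$\beta u^n(t)\le1\qquad\text{and}\qquad g(C^n_t)\,u^n(t)\le(1-2\delta)C^n_t .$$
Let $s$ be the start of the calm interval. If $t_0=0$, take $s=0$ and use Remark 5.3. Put
$$t^*=\inf\{t\ge s:H(t)>\vartheta\}\wedge(t_0+h).$$
For $s\le a\le b\le t^*$, Lemma 3.1, (3.4) and (3.2) give
$$I^n(a,b]\le c\eta(b-a)+\theta_n+(1-\delta)\,I^n(a-2\varepsilon,b].\tag{5.3}$$

Let $Q=I^n(s-2\varepsilon,s]$, so that $Q\le\sqrt{3\varepsilon}H(s)\le c\sqrt{h\varepsilon}$. Taking $a=s$ in (5.3) and rearranging,
$$I^n(s-2\varepsilon,b]\le\delta^{-1}\bigl(c\eta(b-s)+\theta_n+Q\bigr).\tag{5.4}$$
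For general $a$, iterate (5.3) $j$ times, where $a-2j\varepsilon\in[s-2\varepsilon,s)$. Bound the last term by (5.4), noting that $b-s\le b-a+2j\varepsilon$. Summing the geometric series gives
$$I^n(a,b]\le c_\delta\bigl(\eta(b-a)+\eta\varepsilon+\theta_n+Q\bigr).\tag{5.5}$$
By (5.2), it follows that
$$H(t^*)\le H(s)+c_\delta\Bigl(\eta+\frac{\theta_n+Q}{\sqrt\varepsilon}\Bigr)\le c_\delta\bigl(\sqrt h+o(1)\bigr).$$
For $h$ small and $n$ large, this is less than $\vartheta$. Since $H$ is right-continuous, we must have $t^*=t_0+h$.

Now (5.5) shows that $I^n(s,t_0+h]\to0$. So $A$ is constant on $(t_0-h/4,t_0+h)$. ∎

*End of the proof of Proposition 5.1.* It remains to treat $\bar u^n$. Let $\chi$ be any weak-$*$ limit point of $\min(1,|\beta\bar u^n-R|)$ in $L^\infty$. Almost every $t_0$ is regular, a Lebesgue point of $\chi$, and a point of approximate continuity of $R$. At such a time, Lemma 5.2 bounds the average of $\chi$ over $J$ by
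$$c\bigl(\sqrt h+e(h)\bigr)+\frac1{|J|}\int_J\min(1,|R_t-R_{t_0}|)\,dt .$$
This tends to zero with $h$. Hence $\chi=0$ almost everywhere. ∎

### 5.4 Proof of Theorem 2.4

The outcomes in $\Omega_n$ were arbitrary, and $\mathbb P(\Omega_n)\to1$. So Proposition 5.1 gives existence and the convergence to the set of critical fronts. If the critical front is unique, then the convergences in Proposition 5.1 hold in probability along the whole sequence. This proves (1).

Statement (2) follows from Lemma 3.2, the conditional law of large numbers, and $\sup_t|I^n_t-K^n_t|\to0$.

For (3), Lemma 3.2 shows that, given $\mathcal H_t$, $R^n_t$ is a sum of i.i.d. non-negative terms. Each term is at most $\varepsilon^{-1}g(1/n)\varphi_\varepsilon(0)\le c/(n\sqrt\varepsilon)$. The conditional mean is
$$\bar R^n_t=n\,g(1/n)\,\frac{1-I^n_t}{1-K^n_t}\,\bar u^n(t),$$
which converges in measure to $R$ on $\{t\le T:A_t<\alpha\}$. The conditional variance is at most $c\bar R^n_t/(n\sqrt\varepsilon)$, and $n\sqrt\varepsilon\to\infty$. Chebyshev's inequality and Fubini's theorem complete the proof. ∎

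## 6 Well-posedness of the limit problem

### 6.1 Preliminaries

By Lemma A.1 and optional stopping, for $s<t$ and $x>A_t$,
$$F(t,x)=\mathbb E[F(s,x+W_{t-s});\ \sigma>t-s].$$
So $F$ solves the heat equation above the front, with boundary values zero. By the *maximum principle* we mean this identity, with the path also stopped on leaving a given region.

For $t>0$, the function $F(t-,\cdot)$ is analytic on $(A_{t-},\infty)$, by the Poisson formula used in Lemma 4.3. It agrees with $F(t,\cdot)$ above $A_t$. For a critical front, (C1) gives
$$F(t,x)\le(x-A_t)/\alpha .\tag{6.1}$$
At regular times, let $D_t=1/\alpha-R_t/\beta$ be the slope of $F(t-,\cdot)$ at the front. Then $R_t\le1$ if and only if $D_t\ge\lambda$.

For $q\in\{0,\lambda\}$ with $q\ge0$, put
$$P_q(t,x)=qx-F(t,x)\quad(x>A_t),\qquad P_q(t,x)=qA_t\quad(x\le A_t).$$
Above the front, $\partial_xP_0=v-1/\alpha$ and $\partial_xP_\lambda=v-1/\beta$. Lemma A.2 shows that the number $U(P_q(t,\cdot))$ of intervals of increase is non-increasing in $t$. It is at most $N_\alpha$ for $q=0$, and at most $N_\beta$ for $q=\lambda$.

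Consequently, above the front, $P_q(t,\cdot)$ and $P_q(t-,\cdot)$ consist of finitely many monotone pieces. These are strictly monotone, by analyticity for $t>0$ and by Assumption 2.1 for $t=0$. The last piece is decreasing.

If $A$ jumps to $\Delta_t$ at time $t$, then $P_0(t-,\cdot)$ rises above zero on $(A_{t-},A_t)$, returns to zero at $A_t$, and continues to decrease. The jump therefore removes an interval of increase. Hence
$$\text{there are at most }N_\alpha\text{ jumps with }A_t=\Delta_t.\tag{6.2}$$

**Lemma 6.1.** *Let $A$ be a critical front, $t\ge0$ and $x_1>A_t$.*

1. *If $q\ge0$ and $F(t,x)\ge q(x-A_t)$ on $(A_t,x_1]$, strictly at $x_1$, then $D_{t'}>q$ at all regular times $t'$ in some interval $(t,t+\delta)$.*
2. *If $q\le0$ and $F(t,x)\le q(x-A_t)$ on $(A_t,x_1]$, strictly at $x_1$, then $D_{t'}<q$ at all regular times $t'$ in some interval $(t,t+\delta)$.*
3. *If $D>\lambda$ at all regular times in $(t,t+\delta)$, then $A$ is constant on $[t,t+\delta)$.*

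*Proof.* (1) Choose $\delta,c>0$ such that $A_r<x_1$ and $F(r,x_1)\ge q(x_1-A_t)+c$ for $r\in[t,t+\delta]$. By the maximum principle, $F(r,\cdot)\ge0$ on $[A_r,x_1]$.

Let $t'$ be regular and put $a=A_{t'-}$. On the rectangle $[t,t')\times[a,x_1]$, the function $F-q(x-a)$ is non-negative on the bottom and left sides, and at least $c$ on the right side. At $(t'-,a+y)$ it is therefore at least $c$ times the probability of leaving through the right side. This probability is bounded below by a positive multiple of $y$.

(2) Apply the same argument to $-F$.

(3) By (C3), $A$ is constant near each regular time in $(t,t+\delta)$. The right endpoint of a maximal interval of constancy is regular, so it cannot lie in $(t,t+\delta)$. Regular times are dense and $A$ is right-continuous, so the claim follows. ∎

### 6.2 Proof of Theorem 2.5

Here $\lambda>0$. A critical front exists by Theorem 2.4.

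**Step 1: the jumps.** Suppose that $A_t<\Delta_t$. Then $F(t,\cdot)\le0$ on $(A_t,\Delta_t]$, and it is negative somewhere in this interval. Lemma 6.1(2) with $q=0$ gives $D<0$ at regular times just after $t$, contradicting (C2). So $A_t=\Delta_t$, and (6.2) proves statement (1).

By the definition of $\Delta_t$, (6.1) and piecewise monotonicity, we obtain
$$F(t,A_t+)=0,\quad\text{and }F(t,\cdot)\text{ is strictly increasing on some interval }(A_t,x_1].\tag{6.3}$$

**Step 2: uniqueness.** Suppose that two critical fronts $A^1,A^2$ differ, and let $t_0$ be the infimum of the times at which they do. By Step 1 they agree at $t_0$. Shift coordinates so that $t_0=0$ and $A^1_0=A^2_0=0$, and let $F_*$ be the common profile at that time.

By (6.3), we can choose $0<w<x_1$ such that $F_*$ is strictly increasing on $(0,x_1]$ and has a positive continuous derivative near $[x_1-w,x_1]$. There is then $c_1>0$ such that, for all small $T$ and $i=1,2$:

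- $A^i$ is continuous on $[0,T]$, and $A^i_T\le w/4$;
- $F^i(t,\cdot)\ge0$ on $[A^i_t,x_1]$ for $t\le T$;
- $\partial_xF^i\ge c_1$ on $[0,T]\times[x_1-w,x_1]$.

Let $d=\max_{[0,T]}|A^1-A^2|>0$. We may assume that $A^2-A^1=d$ at some time. By (6.1), $|F^1-F^2|\le d/\alpha$ along the curve $x=\max(A^1_t,A^2_t)$. The backward path from $x_1$ is unlikely to reach this curve in a short time. So, having chosen $T$ small enough,
$$|F^1(t,x_1)-F^2(t,x_1)|\le c_1d/8\qquad(t\le T).\tag{6.4}$$

For a large constant $L$, define
$$a_t=\min_{0\le s\le t}\bigl(A^1_s+L(t-s)\bigr).$$
This function is continuous, non-decreasing and at most $A^1_t$. Let $t_2=\inf\{t:A^2_t>a_t+d/2\}<T$. Then $A^2_{t_2}=a_{t_2}+d/2$, and
$$A^2\text{ is not constant on any interval }[t_2,t_2+\delta).\tag{6.5}$$

Let $t_1$ attain the minimum defining $a_{t_2}$, and put $\xi=t_2-t_1$ and $z=d/2+L\xi$. Since $L\xi\le w/4$, we have $d/2\le z<w/2$, and $\xi\to0$ as $L\to\infty$. Since $A^2_{t_2}\ge d/2$, the time $t_2$ is bounded away from zero uniformly in $L$. So $t_1>0$ for large $L$. Minimality gives $A^1_{t_1}-A^1_s\le L(t_1-s)$ for $0\le s\le t_1$, so $t_1$ is regular for $A^1$. Finally,
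$$A^2_{r+\xi}\le A^1_r+z\quad(0\le r\le t_1),\qquad\text{with equality at }r=t_1 .$$

We claim that, for a small $\nu>0$ and then a large $L$,
$$F^2(r+\xi,x)\ge(1+\nu)F^1(r,x-z)\qquad(0\le r\le t_1,\quad A^1_r+z<x\le x_1).\tag{6.6}$$
By the maximum principle, it suffices to check the three sides of this region.

- On $x=A^1_r+z$, the right side of (6.6) is zero and the left side is non-negative.
- At $r=0$, we have $F_*(x-z)\le F_*(x-d/2)\le F_*(x)-c_2$, with $c_2>0$ independent of $L$. Also $F^2(\xi,\cdot)\to F_*$ uniformly on $[d/2,x_1]$ as $\xi\to0$.
- On $x=x_1$, (6.4) gives $F^1(r,x_1-z)\le F^2(r,x_1)-3c_1d/8$, and $F^2(\cdot,x_1)$ is uniformly continuous.

This proves (6.6). Now take $r=t_1$. By (C2) for $A^1$ at the regular time $t_1$,
$$F^2(t_2,A^2_{t_2}+y)\ge\bigl((1+\nu)\lambda-o(1)\bigr)y>\lambda y$$
for all small $y>0$. Parts (1) and (3) of Lemma 6.1 show that $A^2$ is constant just after $t_2$. This contradicts (6.5).

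**Step 3: two types of time.** Write $P=P_\lambda$. Call $t$ *active* if $P(t,\cdot)$ increases immediately to the right of $A_t$, and *quiet* if it decreases there. By (6.3), $P(t,A_t+)=\lambda A_t$.

Suppose $t$ is quiet. Then $F(t,x)>\lambda(x-A_t)$ near the front. By Lemma 6.1, $A$ is constant on some interval $[t,t+\delta)$, with $D>\lambda$ in its interior. All times in this interval are quiet.

Suppose $t$ is active. Then $F(t,x)<\lambda(x-A_t)$ near the front. If $A$ were constant just after $t$, the rectangle argument of Lemma 6.1 would give $D<\lambda$, contradicting (C2). So $A_{t'}>A_t$ for all $t'>t$.

We next show that all times just after an active time $t$ are active. Let $N=U(P(t,\cdot))$. Choose $A_t<x_1<y_1<\dots<x_N<y_N$ with
$$\lambda A_t<P(t,x_1)<P(t,y_1)>P(t,x_2)<\dots<P(t,y_N).$$
For $t'$ in some interval $[t,t+\delta]$, on which $A$ is continuous, these strict inequalities persist with $t'$ in place of $t$. Since $U(P(t',\cdot))\le N$, the function $P(t',\cdot)$ cannot rise and then fall on $[A_{t'},x_1]$. Hence $t'$ is quiet exactly when
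$$\mu(t'):=\lambda A_{t'}-\min_{[A_{t'},x_1]}P(t',\cdot)>0 .$$
The set $\{\mu>0\}$ is relatively open, and $\mu(t)=0$.

Suppose that $\mu(t_4)>0$ for some $t_4\le t+\delta$, and let $t_3$ be the last zero of $\mu$ before $t_4$. All times in $(t_3,t_4]$ are quiet. So the continuous function $A$ has zero right derivative there, and is constant on $[t_3,t_4]$. The maximum principle on $[t_3,t_4]\times[A_{t_3},x_1]$ now gives $\mu(t_4)=0$, a contradiction.

**Step 4: finitely many phases.** Let $\Sigma(t)$ be the number of changes of monotonicity of $P(t,\cdot)$ on $(A_t,\infty)$. It equals $2U(P(t,\cdot))-1$ at active times and $2U(P(t,\cdot))$ at quiet times.

Strict inequalities between finitely many values of $P$ above the front persist at nearby times. This has two consequences. First, $U(P(t,\cdot))$ is lower semicontinuous from the right. Being non-increasing, it is constant just after each time, and by Step 3 so is $\Sigma$. Second, $\Sigma(s)\ge\Sigma(t)$ for $s$ slightly less than $t$. Together these show that $\Sigma$ is non-increasing.

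Since $\Sigma(0)\le2N_\beta$, the time axis splits into finitely many intervals $[t_j,t_{j+1})$ of alternating type, of which at most $N_\beta$ are active.

On an active interval, $A$ is strictly increasing by Step 3. So (C2) and (C3) give $R=1$ at every regular time in its interior. On a quiet interval, $A$ is constant just after each time. It cannot jump at the end $t'$ of a period of rest, because $t'$ is regular, and $D_{t'}\ge\lambda>0$ implies $\Delta_{t'}=A_{t'-}$. So $A$ is constant on the whole interval. This proves statements (2) and (4).

Finally, suppose that $[T,\infty)$ is active, with $T$ later than all jumps. The integral of $\kappa(t)=\int_T^t(t-r)^{-1/2}dA_r$ over $[T+h,T+2h]$ is at most $c\sqrt h$. For large $h$, this interval therefore contains a regular time with $\kappa(t)\le1$. Since $m(t,A_t+y)-A_t/\alpha\le\mathbb P(\sigma>t-T)$, Lemma 4.1 gives $R_t\le c/\sqrt h<1$. This contradiction proves (3). ∎

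### 6.3 Proof of Theorem 2.6

Here $\lambda<0$. When the rule triggers a jump, the slope of $F$ at the front is at most $\lambda$, so the jump has positive size. After the jump, $F$ increases from zero near the new front. The rectangle argument then gives $D>0>\lambda$ for a positive time. So the rule is well defined, and (6.2) bounds the number of jumps.

Let $A$ be any critical front. We show by induction over the jumps that $A=A^*$. As a critical front exists, this proves the theorem.

*Between jumps.* If $A$ agrees with $A^*$ up to and including a jump, then $A$ is at rest just afterwards, by Lemma 6.1(1) with $q=0$ and Lemma 6.1(3). If $\beta f(0+)<1$, it is at rest just after time zero, by (C3). In both cases, (C3) shows that the rest continues until $R$ reaches one. This is the next jump time of $A^*$.

*At a jump.* Suppose that $A=A^*$ before a jump time $t$ of $A^*$, and put $a=A_{t-}$. By (C4), $A_t\le A^*_t$. Assume that $A_t<A^*_t$.

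If $A_t>a$, then $F(t,A_t+)<0$ by non-degeneracy. If $A_t=a$ and $t=0$, then $\beta f(0+)>1$. In both cases $F(t,x)<\lambda(x-A_t)$ near the front, and Lemma 6.1(2) contradicts (C2).

It remains to exclude $A_t=a$ with $t>0$. Let $F^0$ be the continuation of $F$ with the front frozen at $a$. It is smooth up to the boundary, and $\partial_xF^0(t,a)=\lambda<0$. Choose $x_1>a$ and $\delta,c>0$ such that $\partial_xF^0\le-c$ on $[t,t+\delta]\times[a,x_1]$.

Let $t'>t$ be regular for $A$ and close to $t$, and put $d=A_{t'-}-a$. For $r\in[t,t')$, the maximum principle gives $F(r,\cdot)\le0$ on $[A_r,x_1]$. Along the true front we have $|F-F^0|=O(d)$. As in (6.4), it follows that $|F-F^0|(r,x_1)\le cd$ when $t'$ is close enough to $t$.

Therefore $F(r,x)\le F^0(r,x-d)$ on the bottom, left and right sides of $[t,t')\times[a+d,x_1]$, and hence throughout this rectangle. By non-degeneracy,
$$D_{t'}\le\partial_xF^0(t',a)<\lambda,$$
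which contradicts (C2). ∎

### 6.4 Proof of Corollary 2.7

As long as the front stays at the origin, $v$ solves the Neumann problem, so
$$R_t=\beta\int_0^\infty f(y)\sqrt{\tfrac2{\pi t}}\,e^{-y^2/2t}\,dy .$$
If $R_*<1$, then (C3) shows that the initial period of rest begins and never ends. So $A\equiv0$ is the only critical front, and Theorem 2.4 applies.

If $R_*>1$, the expression above exceeds one at some $t>0$. By (C2), every critical front has $A_t>0$. Take $T=t+1$. If the infimum of $I^n_T$ over $\Omega_n$ tended to zero along a subsequence, Proposition 5.1 would give a critical front with $A_t=0$. So this infimum is bounded away from zero for large $n$. ∎

## Appendix A: Hitting times and intervals of increase

In this appendix $A$ is any front as in Section 2.1, not necessarily critical.

**Lemma A.1.** *Let $t>0$ and $x>A_t$. Then $\sigma$ has no atoms in $[0,t]$, and $x+W_\sigma=A_{t-\sigma}$ on $\{\sigma\le t\}$. Let $\sigma_j$ be either*

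1. *the hitting times for non-decreasing fronts $A^j$ that converge to $A$ at its continuity times, or*
2. *the first times $r\in2^{-j}t\,\mathbb N$ at which $x+W_r\le A_{t-r}$.*

*Then, almost surely, $\sigma_j\wedge t\to\sigma\wedge t$ and $\mathbf 1_{\{\sigma_j\le t\}}\to\mathbf 1_{\{\sigma\le t\}}$.*

*Proof.* The process $Z_r=x+W_r-A_{t-r}$ is left-continuous, has only upward jumps, and starts from a positive value. Hence $Z_\sigma=0$, and $\mathbb P(\sigma=r)\le\mathbb P(Z_r=0)=0$.

For $0<\delta<s\le t$, the minimum of $Z$ over $[\delta,s]$ is $W_\delta$ plus an independent variable, so it has a density. Also $Z>0$ on $[0,\delta]$ with probability tending to one as $\delta\downarrow0$. So, almost surely, one of two alternatives holds for each $s$ in a countable dense set containing $t$:

- $Z$ is bounded below by a positive constant on $[0,s]$;
- $Z$ is negative on some subinterval of $[0,s]$.

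Under the second alternative, $\sigma_j\le s$ eventually. Under the first, $\sigma_j>s$ eventually. In case (1) this uses $\limsup_jA^j_{r_j}\le A_r$ whenever $r_j\to r$. ∎

For $\phi:\mathbb R\to\mathbb R$, let $U(\phi)$ be the supremum of those $N$ for which there are points $x_1<y_1<\dots<x_N<y_N$ with
$$\phi(x_1)<\phi(y_1)>\phi(x_2)<\dots<\phi(y_N).$$
This counts the intervals of increase of $\phi$, and it is lower semicontinuous under pointwise convergence.

We use the variation-diminishing property of the Gaussian kernel [K68, Chapter 5]. It states that Gaussian convolution does not increase the number of sign changes of a measure of polynomial growth, and that it preserves the order of the signs if the number is unchanged. Applied to $\phi'$, it shows that Gaussian convolution does not increase $U(\phi)$.

**Lemma A.2.** *For $q\ge0$ and $0\le s<t$,*
$$U(P_q(t,\cdot))\le U(P_q(t-,\cdot))\le U(P_q(s,\cdot))\le U(P_q(0-,\cdot)).$$
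*The last number is at most $N_\alpha$ if $q=0$, and at most $N_\beta$ if $q=\lambda$.*

*Proof.* Suppose $\phi$ has a limit $b$ at $-\infty$, and overwrite $\phi$ on a half-line $(-\infty,a]$ by a constant $b'\ge b$. This does not increase $U$. Indeed, an alternating configuration for the new function can have only the point $x_1$ in that half-line. Moving $x_1$ far to the left gives an alternating configuration for $\phi$. This proves the first and third inequalities, the latter for $s=0$.

Now divide $[s,t]$ into $2^j$ equal steps, and start from $P_q(s,\cdot)$. At each step, convolve with the heat kernel, and then overwrite by $qA_r$ on $(-\infty,A_r]$, where $r$ is the current time. Since $qA_r$ is non-decreasing, neither operation increases $U$.

At $x>A_t$, the result is the expected boundary or initial value seen by the discretely monitored backward path. By Lemma A.1, applied on $[s,t]$, it converges to
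$$\mathbb E[qA_{t-\sigma};\sigma\le t-s]+\mathbb E[P_q(s,x+W_{t-s});\sigma>t-s]=P_q(t,x).$$
Lower semicontinuity gives $U(P_q(t,\cdot))\le U(P_q(s,\cdot))$. Letting the later time increase to $t$ gives the second inequality, and the third follows for all $s$. The last claim holds because $\partial_xP_q(0-,x)=f(x)-(1/\alpha-q)$. ∎

## References

[BS20] G. Baker and M. Shkolnikov. Zero kinetic undercooling limit in the supercooled Stefan problem. arXiv:2003.07239.

[BDHO21] H. Berestycki, B. Desjardins, B. Heintz and J.-M. Oury. Plateaus, rebounds and the effects of individual behaviours in epidemics. *Sci. Rep.* 11, 2021.

[BDWO23] H. Berestycki, B. Desjardins, J. S. Weitz and J.-M. Oury. Epidemic modeling with heterogeneity and social diffusion. *J. Math. Biol.* 86, 2023.

[CV95] L. A. Caffarelli and J. L. Vázquez. A free-boundary problem for the heat equation arising in flame propagation. *Trans. Amer. Math. Soc.* 347, 1995.

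[DIRT15] F. Delarue, J. Inglis, S. Rubenthaler and E. Tanré. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. *Stochastic Process. Appl.* 125, 2015.

[DNS22] F. Delarue, S. Nadtochiy and M. Shkolnikov. Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. *Probab. Math. Phys.* 3, 2022.

[DSW18] D. Denisov, A. Sakhanenko and V. Wachtel. First-passage times for random walks with nonidentically distributed increments. *Ann. Probab.* 46, 2018.

[FS22] E. Fausti and A. Søjmark. An interacting particle system for the front of an epidemic advancing through a susceptible population. arXiv:2210.09286.

[FS26] E. Fausti and A. Søjmark. A free boundary problem for the mean-field limit of diffusing particles with nonlinear boundary reactivity. arXiv:2604.12797.

[HM22] B. Hambly and J. Meier. McKean–Vlasov equations with positive feedback through elastic stopping times. arXiv:2203.10787.

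[H+23] B. Hambly, A. Petronilia, C. Reisinger, S. Rigger and A. Søjmark. Contagious McKean–Vlasov problems with common noise: from smooth to singular feedback through hitting times. arXiv:2307.10800.

[K68] S. Karlin. *Total Positivity*, Vol. I. Stanford University Press, 1968.

[K03] I. C. Kim. A free boundary problem arising in flame propagation. *J. Differential Equations* 191, 2003.

[M25] S. Muñoz. Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem. arXiv:2506.18741.

[S83] T. Sellke. On the asymptotic distribution of the size of a stochastic epidemic. *J. Appl. Probab.* 20, 1983.

[S16] A. Sly. On one-dimensional multi-particle diffusion limited aggregation. arXiv:1609.08107.

[T+21] A. V. Tkachenko, S. Maslov, T. Wang, A. Elbanna, G. N. Wong and N. Goldenfeld. Stochastic social behavior coupled to COVID-19 dynamics leads to waves, plateaus, and an endemic state. *eLife* 10:e68341, 2021.

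[U80] K. Uchiyama. Brownian first exit from and sojourn over one sided moving boundary and application. *Z. Wahrsch. Verw. Gebiete* 54, 1980.
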